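\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}

\newcommand{\Out}{\mathrm{out}}
\newcommand{\Mid}{\mathrm{mid}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\cut}{\mathrm{cut}}

\begin{document}
\title{A Short Proof that Flip Distance Between Triangulations is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubiw and Pathak, and independently Pilz, showed that the flip distance problem is NP-complete for triangulations of point sets and of polygons with holes. Dorfer recently showed the same for convex polygons. We give one short proof of all three results. It uses a single gadget, repeated for each edge of a planar graph, and the gadget is specified by nothing more than the order of its points.
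\end{abstract}

\section{Introduction}
When two adjacent triangles of a triangulation make up a convex quadrilateral, we may exchange their common edge for the opposite diagonal. This is called a \emph{flip}. The \emph{flip distance} $d(T_1,T_2)$ is the length of a shortest sequence of flips leading from triangulation $T_1$ to triangulation $T_2$.

Lubiw and Pathak~\cite{LP} proved that deciding whether $d(T_1,T_2)\le k$ is NP-complete, both for polygons with holes and for point sets. We give a simpler proof of their theorem. The instances we construct are convex polygons, so the argument is combinatorial, and it proves Dorfer's stronger theorem~\cite{Dor} at the same time.

\subsection{Convex polygons and rotation distance}
Triangulations of a convex polygon correspond to binary trees, with flips playing the role of rotations~\cite{STT}. The complexity of the rotation distance was raised by Culik and Wood~\cite{CW} in 1982 and settled by Dorfer in 2026. Although this case was resolved last, it is the most convenient one to work in: every diagonal can be flipped, and two diagonals cross exactly when their endpoints alternate along the boundary.

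\subsection{Earlier proofs and related work}
The proofs of Lubiw and Pathak~\cite{LP} and Pilz~\cite{Pil} reduce from vertex cover. They represent an edge by the double chain of Hurtado et al.~\cite{HNU}, which is cheap to retriangulate only with the help of a well-placed extra point. They therefore need vertex gadgets with prescribed visibilities and a construction of small coordinates that realize them. For point sets they also need to prevent other points from helping. Pilz obtains APX-hardness as well. Aichholzer et al.~\cite{AMP} extended NP-hardness to simple polygons.

The work closest to ours is Dorfer's~\cite{Dor}, and we follow his plan. He blows up triangles into large fans, relates the flip distance to the largest acyclic set of a conflict graph, and encodes a planar version of Max-2SAT in that graph. Blow-ups and conflict graphs were introduced for non-crossing spanning trees by Bjerkevik et al.~\cite{BKUV}, and were first used to prove hardness in~\cite{BDKUV}. Our three kinds of ``hinges'' are the above, below and crossing pairs of these papers, where it is also shown that each kind is acyclic by itself.

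Our contribution is a reduction from directed cuts, in which one gadget of three hinges takes the place of the encoding of a formula, together with short proofs of the two bounds on the flip distance. The lower bound greedily applies the contraction of polygon sides used by Rambau~\cite{Ram} and Pournin~\cite{Pou}, and its last step extends an observation of Pournin about two sides. The upper bound uses the familiar method of flipping towards a fixed vertex~\cite{STT}. We prove every fact about flips that the hardness argument needs.

\section{Triangulations of convex polygons}

\begin{theorem}
\label{thm:convex}
It is NP-hard to decide, for triangulations $T_1,T_2$ of a convex polygon and an integer $k$, whether $d(T_1,T_2)\le k$.
\end{theorem}

\subsection{Proof idea}
\label{sec:idea}
The two triangulations will consist mostly of fans of $m$ triangles, for a large $m$, and each fan has to move from one apex to another. Moving a fan directly costs about $m$ flips. If some fans block each other in a cycle, one of them must first be parked out of the way, and that fan costs about $2m$. We begin by making this precise.

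Consider points on a line. A \emph{chord} is a pair of points, and two chords \emph{cross} if they have four distinct endpoints that alternate. A \emph{hinge} $h$ consists of three distinct points: a \emph{pivot} $p(h)$, a \emph{red tip} $r(h)$ and a \emph{blue tip} $b(h)$. Its \emph{red chord} is $p(h)r(h)$ and its \emph{blue chord} is $p(h)b(h)$. A \emph{hinge system} is a set of hinges in which no pivot is a point of another hinge and no two chords of the same colour cross. Tips may be shared.

Write $g\to h$ if the red chord of $g$ crosses the blue chord of $h$. This defines the \emph{conflict graph}. A set of hinges is \emph{acyclic} if it contains no directed cycle of this graph.

Fix a system of $n\ge1$ hinges, let $a$ be the largest size of an acyclic set, and let $m=24n^2$. List the pivots and tips from left to right, and replace each pivot by a \emph{run} of $m+1$ consecutive points. Use the resulting list as the vertex sequence of a convex polygon. It has at most $n(m+3)$ vertices. The $m$ sides within each run are called \emph{run sides}.

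The \emph{red fan} of $h$ consists of the $m+1$ segments from $r(h)$ to the run of $h$, and the \emph{blue fan} is defined likewise. For distinct hinges, if two chords cross then all segments of one fan cross all segments of the other, and otherwise none do. So we can extend the red fans to a triangulation $T_1$, and the blue fans to a triangulation $T_2$; we do so arbitrarily. The triangle on a run side of $h$ has apex $r(h)$ in $T_1$ and apex $b(h)$ in $T_2$.

\begin{property}
\label{prop:lower}
$d(T_1,T_2)\ge m(2n-a)$.
\end{property}
\begin{proof}
Say that a flip \emph{touches} a side $s$ of the polygon if $s$ is a side of its quadrilateral, that is, if the flip changes the triangle on $s$. To \emph{contract} $s$, merge its two endpoints. In any triangulation the triangle on $s$ collapses, and the other triangles form a triangulation of a convex polygon with one vertex fewer. If we do this throughout a flip sequence, every flip that touches $s$ disappears, since its quadrilateral becomes a triangle. Every other flip keeps four distinct vertices and remains a flip.

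Take a flip sequence from $T_1$ to $T_2$. As long as some run side is touched at least twice in the current sequence, contract that side. Let $c$ be the number of contractions; they remove at least $2c$ flips. Tips are never merged, so the apex over a surviving run side $s$ of a hinge $h$ still starts at $r(h)$ and ends at $b(h)$. Hence $s$ is touched exactly once, by a flip whose four vertices are $r(h)$, $b(h)$ and the ends of $s$. These flips are distinct for the $mn-c$ surviving run sides. The original sequence therefore had length at least
\[
2c+(mn-c)=mn+c .
\]

Let $A$ be the set of hinges that have a surviving run side. For each $h\in A$ choose such a side, and let $t(h)$ be the time of the flip that touches it. If $g,h\in A$ and $t(h)<t(g)$, then just after time $t(h)$ the triangulation joins $b(h)$ to the run of $h$ and still joins $r(g)$ to the run of $g$. These edges do not cross, so $g\not\to h$. Thus $t$ increases along every arc within $A$, and $A$ is acyclic. Each of the other hinges, of which there are at least $n-a$, lost all $m$ run sides. So $c\ge m(n-a)$.
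\end{proof}

\begin{property}
\label{prop:upper}
$d(T_1,T_2)< m(2n-a+1)$.
\end{property}
\begin{proof}
Let $X$ be a set of segments from a vertex $x$ to other vertices. We can \emph{insert} $X$ into a triangulation by flipping only diagonals that cross $X$, once each. Indeed, while some $xy\in X$ is missing, flip the first diagonal that it crosses on its way from $x$. The new diagonal ends at $x$, so it does not cross $X$.

Give each hinge a third fan, the \emph{parked fan}, made of the $m-1$ diagonals that join the first vertex of its run to other vertices of the run. It crosses no fan of another hinge. We maintain a triangulation that contains one \emph{current} fan of each hinge. Every fan has at least $m-1$ diagonals, so fewer than $n(m+3)-n(m-1)=4n$ diagonals lie outside the current fans. Consequently we can switch a hinge to a new fan with at most $m+4n$ flips, provided the new fan crosses no current fan of another hinge.

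Let $A$ be an acyclic set of size $a$. Starting from $T_1$, park every hinge outside $A$. Next, switch the hinges of $A$ from red to blue in topological order. This is allowed, because when $h$ is switched, no hinge $g$ with $g\to h$ is still red. Then switch the parked hinges to blue. These $2n-a$ switches take at most $m(2n-a)+8n^2$ flips.

All blue fans are now present, so fewer than $4n$ diagonals differ from those of $T_2$. Insert the missing ones one at a time. No diagonal of $T_2$ is flipped in doing so, and thus each insertion takes fewer than $4n$ flips. The total is less than $m(2n-a)+24n^2=m(2n-a+1)$.
\end{proof}

The flip distance therefore determines $a$. It remains to show that $a$ is hard to compute.

\subsection{Details of the reduction}
\label{sec:details}
We rely on two published results about planar graphs.
\begin{enumerate}
\item Given a planar graph $G$ and an integer $\ell$, it is NP-hard to decide whether the independence number $\alpha(G)$ is at least $\ell$. This is the complementary form of planar vertex cover~\cite{GJS}.
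\item Every planar graph has a crossing-free drawing of the following kind, which can be found in polynomial time~\cite{DDLW,ELLW}. The vertices lie on a horizontal line. Each edge $uv$, with $u$ left of $v$, follows a semicircle below the line from $u$ to its own \emph{transit point} strictly between $u$ and $v$, and then a semicircle above the line to $v$.\footnote{The result is often stated with single semicircles also allowed as edges. Remove these, shortest first, as follows. For an upper semicircle, slide its left end slightly to the right and reconnect it by a tiny lower semicircle. Treat the right end of a lower semicircle symmetrically.}
\end{enumerate}

Draw $G=(V,E)$ in this way and direct its edges from left to right. Let $d^+(v)$ be the out-degree of $v$. For each $v\in V$, add $d^+(v)$ new leaves with edges into $v$, and one new leaf with an edge from $v$. Placing each leaf in turn immediately to the left or right of $v$, respectively, keeps the drawing in the required form. Call the resulting digraph $D$, and let $\mu$ be its number of edges. For a set $S$ of its vertices, let $\cut(S)$ count the edges directed from $S$ to its complement.

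\begin{property}
\label{prop:cut}
$\max_S\cut(S)=|E|+\alpha(G)$.
\end{property}
\begin{proof}
Fix $U=S\cap V$, and suppose that $U$ spans $q$ edges of $G$. It is best to put the new sources in $S$ and the new sinks outside $S$. Then
\[
\cut(S)=\Bigl(\sum_{v\in U}d^+(v)-q\Bigr)+\sum_{v\in V\setminus U}d^+(v)+|U|=|E|+|U|-q .
\]
Deleting one end of each of the $q$ edges makes $U$ independent, so $|U|-q\le\alpha(G)$. Equality holds for a maximum independent set.
\end{proof}

We now turn the drawing of $D$ into a hinge system. Replace the transit point of each edge $e$ by three consecutive points $e_3,e_4,e_5$. Replace each vertex $v$ by a block of consecutive points, which from left to right are
\begin{center}
a pair $e_1,e_2$ for each $e$ leaving $v$;\quad $b_v,r_v$;\quad a pair $e_6,e_7$ for each $e$ entering $v$.
\end{center}
In both lists of pairs, take the edges in right-to-left order of their transit points. For an edge $e$ from $u$ to $v$ we thus have
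\[
e_1<e_2<b_u<r_u<e_3<e_4<e_5<b_v<r_v<e_6<e_7 .
\]
The gadget of $e$ consists of the following three hinges; see Figure~\ref{fig:gadget}.
\[
\begin{array}{c|ccc}
 & \text{pivot} & \text{red chord} & \text{blue chord}\\ \hline
\Out(e) & e_1 & e_1r_u & e_1e_5\\
\Mid(e) & e_4 & e_4e_6 & e_2e_4\\
\In(e)  & e_7 & e_3e_7 & b_ve_7
\end{array}
\]

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\draw[gray!60] (0,0)--(11.6,0);
\draw[red,thick] (0,0) arc (180:0:1.3 and 0.9);
\draw[red,thick] (5,0) arc (180:0:3.3 and 1.9);
\draw[red,thick] (5.8,0) arc (180:0:2.5 and 1.4);
\draw[blue,thick,dashed] (0,0) arc (180:360:3.3 and 1.9);
\draw[blue,thick,dashed] (0.8,0) arc (180:360:2.5 and 1.4);
\draw[blue,thick,dashed] (9,0) arc (180:360:1.3 and 0.9);
\foreach \x in {0.8,1.8,2.6,5,6.6,9,9.8,10.8}
  \draw[fill=white] (\x,0) circle (2pt);
\foreach \x in {0,5.8,11.6} \fill (\x,0) circle (3pt);
\node[left] at (0,0) {$e_1$};
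\node[above] at (0.8,0) {$e_2$};
\node[below] at (1.8,0) {$b_u$};
\node[below] at (2.6,0) {$r_u$};
\node[below] at (5,0) {$e_3$};
\node[below right] at (5.75,0) {$e_4$};
\node[above] at (6.6,0) {$e_5$};
\node[above] at (9,0) {$b_v$};
\node[above] at (9.8,0) {$r_v$};
\node[below] at (10.8,0) {$e_6$};
\node[right] at (11.6,0) {$e_7$};
\end{tikzpicture}
\caption{The gadget of an edge $e$ from $u$ to $v$. Pivots are black. Red chords are drawn above the line and blue chords below it.}
\label{fig:gadget}
\end{figure}

This is a hinge system. The blue chords $e_1e_5$ and $e_2e_4$ are two nested copies of the lower semicircle of $e$. For edges with different tails, these copies do not cross because the semicircles do not. For edges with the same tail, our ordering makes them nested. Finally, a blue chord with an end strictly between $b_v$ and $e_7$ has the form $b_vf_7$, so it does not cross $b_ve_7$. The red chords are symmetric.

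Write $g\leftrightarrow h$ if $g\to h$ and $h\to g$. The displayed order gives
\begin{equation}
\label{eq:edge}
\Out(e)\leftrightarrow\Mid(e)\leftrightarrow\In(e).
\end{equation}
If $e$ enters $v$ and $f$ leaves $v$, then $e_3<f_1<b_v<r_v<e_7<f_5$, which gives
\begin{equation}
\label{eq:vertex}
\In(e)\leftrightarrow\Out(f).
\end{equation}
The conflict graph has other arcs, but we will not have to list them.

\begin{property}
\label{prop:acyclic}
The largest acyclic set has size $a=\mu+\max_S\cut(S)$.
\end{property}
\begin{proof}
Let $A$ be acyclic, and call $e$ \emph{full} if $A$ contains both $\Out(e)$ and $\In(e)$. By~\eqref{eq:edge}, a full edge contributes two hinges to $A$ and any other edge at most one. Let $S$ be the set of tails of full edges. By~\eqref{eq:vertex}, no full edge has its head in $S$. Hence $|A|\le\mu+\cut(S)$.

Conversely, let $S$ be given. For each edge $e$ from $u$ to $v$, put $\Out(e)$ in $A$ if $u\in S$, put $\In(e)$ in $A$ if $v\notin S$, and put $\Mid(e)$ in $A$ if neither holds. Then $|A|=\mu+\cut(S)$. We show that $A$ is acyclic by looking at arcs between its members.

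Suppose $g\to\In(e)$, where $e$ enters $v\notin S$. The red chord of $g$ has an end strictly between $b_v$ and $e_7$. This end is neither $r_v$ nor a point $f_6$, because $A$ contains no out-hinge of an edge leaving $v$ and no mid-hinge of an edge entering $v$. So $g=\In(f)$ with $f_7<e_7$. A cycle through an in-hinge, traced backwards, would therefore move left forever.

Suppose $\Out(e)\to h$, where $e$ leaves $u\in S$. The blue chord of $h$ has an end strictly between $e_1$ and $r_u$. This end is neither $b_u$ nor a point $f_2$, because $A$ contains no in-hinge of an edge entering $u$ and no mid-hinge of an edge leaving $u$. So $h=\Out(f)$ with $f_1>e_1$, and a cycle through an out-hinge would move right forever.

Only cycles of mid-hinges remain. But $\Mid(e)\to\Mid(f)$ means that $e_4e_6$ crosses $f_2f_4$, which forces $e_4<f_4$. So there are none.
\end{proof}

\subsection{Putting the pieces together}
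Let $T_1$ and $T_2$ be the triangulations that Section~\ref{sec:idea} associates with these $n=3\mu$ hinges.

\begin{lemma}
$\alpha(G)\ge\ell$ if and only if $d(T_1,T_2)\le m(5\mu-|E|-\ell+1)-1$.
\end{lemma}
\begin{proof}
Properties~\ref{prop:cut} and~\ref{prop:acyclic} give $a=\mu+|E|+\alpha(G)$. By Properties~\ref{prop:lower} and~\ref{prop:upper},
\[
\lfloor d(T_1,T_2)/m\rfloor=2n-a=5\mu-|E|-\alpha(G). \qedhere
\]
\end{proof}

The polygon has $N=O(\mu^3)$ vertices, where $\mu=2|E|+|V|$, and we may place them at the points $(i,i^2)$ for $0\le i<N$. The reduction thus runs in polynomial time, which proves Theorem~\ref{thm:convex}.

\section{Triangulations of point sets and polygonal regions}
The triangulations of a convex polygon are exactly those of its vertex set, which is in general position. A convex polygon is also a polygonal region. So Theorem~\ref{thm:convex} gives hardness in both settings.

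If the region is required to have a hole, we can add one that plays no role. Let $s$ be the side from $(0,0)$ to $(1,1)$. Attach to $s$ the triangle with third corner $(-2,-3)$, and cut a fixed small triangular hole in it, so close to that corner that all four new vertices satisfy $x<0$ and $y>2x$. For $i\ge2$, the new vertices lie strictly above the line $y=ix$ through $(i,i^2)$, whereas no point of $s$ does. It follows that no segment between two vertices crosses $s$, so $s$ belongs to every triangulation. Triangulating the new part identically in $T_1$ and $T_2$ therefore leaves their flip distance unchanged.

Finally, any two triangulations of a point set or polygonal region with $N$ vertices are $O(N^2)$ flips apart~\cite{Law,BE}. A shortest flip sequence is thus a certificate of polynomial size, and we obtain the following.

\begin{theorem}
Deciding whether two given triangulations are at flip distance at most a given integer $k$ is NP-complete for polygonal regions with holes, for point sets in the plane (even in general position), and for convex polygons.
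\end{theorem}

\section{Conclusion}
One gadget of three hinges suffices to prove that flip distance is NP-complete for convex polygons, point sets and polygons with holes. Since the reduction starts from planar independent set, which has an approximation scheme, it does not recover Pilz's APX-hardness for point sets. It would be interesting to know whether that result also extends to convex polygons.

\begin{thebibliography}{99}
\small
\bibitem{AMP} O.~Aichholzer, W.~Mulzer, and A.~Pilz. Flip distance between triangulations of a simple polygon is NP-complete. \emph{Discrete Comput. Geom.}, 54:368--389, 2015.

\bibitem{BE} M.~Bern and D.~Eppstein. Mesh generation and optimal triangulation. In \emph{Computing in Euclidean Geometry}. World Scientific, 1992.

\bibitem{BDKUV} H.~B. Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber. Flip distance of non-crossing spanning trees: NP-hardness and improved bounds. arXiv:2603.22262, 2026.

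\bibitem{BKUV} H.~B. Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber. Flipping non-crossing spanning trees. In \emph{Proc. SODA}, 2025.

\bibitem{CW} K.~Culik II and D.~Wood. A note on some tree similarity measures. \emph{Inform. Process. Lett.}, 15:39--42, 1982.

\bibitem{DDLW} E.~Di Giacomo, W.~Didimo, G.~Liotta, and S.~K. Wismath. Curve-constrained drawings of planar graphs. \emph{Comput. Geom.}, 30:1--23, 2005.

\bibitem{Dor} J.~Dorfer. Flip distance between triangulations of convex polygons is NP-complete. In \emph{Proc. FOCS}, 2026. arXiv:2602.22874.

\bibitem{ELLW} H.~Everett, S.~Lazard, G.~Liotta, and S.~Wismath. Universal sets of $n$ points for one-bend drawings of planar graphs with $n$ vertices. \emph{Discrete Comput. Geom.}, 43:272--288, 2010.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.}, 1:237--267, 1976.

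\bibitem{HNU} F.~Hurtado, M.~Noy, and J.~Urrutia. Flipping edges in triangulations. \emph{Discrete Comput. Geom.}, 22:333--346, 1999.

\bibitem{Law} C.~L. Lawson. Transforming triangulations. \emph{Discrete Math.}, 3:365--372, 1972.

\bibitem{LP} A.~Lubiw and V.~Pathak. Flip distance between two triangulations of a point set is NP-complete. \emph{Comput. Geom.}, 49:17--23, 2015. arXiv:1205.2425.

\bibitem{Pil} A.~Pilz. Flip distance between triangulations of a planar point set is APX-hard. \emph{Comput. Geom.}, 47:589--604, 2014.

\bibitem{Pou} L.~Pournin. The diameter of associahedra. \emph{Adv. Math.}, 259:13--42, 2014.

\bibitem{Ram} J.~Rambau. Triangulations of cyclic polytopes and higher Bruhat orders. \emph{Mathematika}, 44:162--194, 1997.

\bibitem{STT} D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. \emph{J. Amer. Math. Soc.}, 1:647--681, 1988.
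\end{thebibliography}

\end{document}
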